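\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\ev}{\mathop{\rm ev}}
\newcommand{\ext}{{\rm ext}}

\begin{document}

\begin{center}
{\Large\bf A two loop axial anomaly from the\\[2mm] BPHZ renormalized BV master equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The BPHZ renormalized master equation of the field-antifield (BV) formalism is known to reproduce the one loop axial anomaly of QED. We solve this equation to all orders for QED with any number of photons, Weyl fermions and global currents, coupled to axions with an arbitrary sigma model metric. The one loop anomaly is removable exactly when the metric has certain Killing vectors. The two loop anomaly is removable exactly when these vectors can be chosen to commute, and then no later anomaly appears. For axions on the Heisenberg group they cannot commute. This gives Lorentz invariant theories in four dimensions, with positive kinetic terms, whose axial or gauge anomaly is BRST trivial at one loop and nontrivial at two loops for every choice of counterterms.
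\end{abstract}

\section{Introduction}

The formalism of Batalin and Vilkovisky (BV) \cite{BV} reduces the study of anomalies to one equation for the action. One loop anomalies were obtained from this master equation in \cite{TPN}. De Jonghe, Par\'\i s and Troost \cite{DPT} defined it at all orders by means of BPHZ normal products, and derived from it the two loop anomaly of $W_3$ gravity in two dimensions. Anomalies with several loops are also known in holomorphic theories \cite{BGK}, which are not Lorentz invariant.

Global symmetries fit in the same framework. Following \cite{AmB}, Abreu and Braga \cite{AbB} gauged the axial symmetry of QED with a scalar field $\rho$. They showed that a counterterm $\rho F\tilde F$ makes the BPHZ master equation reproduce the axial Ward identity, for one current and at one loop.

In four dimensions higher loops are not expected to add anything. The coefficient of the triangle graph has no radiative corrections \cite{AdB,LS}, as can be shown quickly by letting the coupling depend on position \cite{Kr}. A claim to the contrary in the abelian Higgs model \cite{CL} was not confirmed \cite{EF}. In cohomological language this Adler--Bardeen theorem is usually stated as follows: if the one loop anomaly is BRST trivial, counterterms can remove the anomaly at all orders. The most general version that we know is due to Anselmi \cite{An}. It covers nonrenormalizable theories under several hypotheses, one of which is that the anomaly of a reduced ``basic'' action is already trivial at one loop. The consistency condition itself leaves room for more. In abelian gauge theories it has solutions, found by Brandt \cite{Br}, that depend essentially on the antifields. We know of no theory in which one of these has been shown to occur.

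In this letter we determine, at every order, when the master equation can be solved for QED coupled to axions. We find that one loop does not decide the question and that two loops always do. In particular the cohomological statement above is false without further hypotheses, both for global and for gauge symmetries, and the obstruction is of Brandt's type.

Two ingredients are well known. One is the cancellation of a triangle anomaly by axions and Chern--Simons terms \cite{GS,ABDK}. The other is that gauged symmetries must close. This is the quadratic constraint of \cite{DR}, or the second order obstruction of classical deformation theory \cite{BH,BBJ}; related conditions on anomalies are discussed in \cite{Ba}. In those works the gauging belongs to the classical data. Here the triangle graph forces it on the theory at order $\hbar$, so that closure becomes a condition at order $\hbar^2$. The main task is to prove that no loop graph and no counterterm can alter this condition.

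Section (2) collects the properties of the BPHZ scheme that we need. Section (3) treats linear Ward identities. The criterion is derived in section (4) and the examples are given in section (5). Section (6) contains some final comments.

\section{BPHZ Renormalization of the master equation}

We write the action as $S=S_0+M$, where $S_0$ solves the classical master equation and $M=\hbar M_1+\hbar^2M_2+\dots$. The counterterms $M_\ell$ are arbitrary Poincar\'e invariant local functionals of ghost number zero in the fields, ghosts and antifields. They are formal series in the fields, with finitely many derivatives at each order, and are restricted neither by power counting nor by parity. Antighosts and multipliers enter only through the gauge fixing, a canonical transformation that we leave implicit. Field independent terms are dropped. Signs are such that a term $\int\Phi^*X$ in $S$ generates $\delta\Phi=X$.

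A global abelian symmetry is described by an external potential $V^a_\mu$ and an external ghost $c^a$, without antifields. We put $\delta_\ext=\int\partial_\mu c^a\,\delta/\delta V^a_\mu$ and $s=(S_0,\,\cdot\,)+\delta_\ext$. The quantum action principle \cite{QAP,DPT} states that the effective action obeys
\begin{equation}\label{ZJ}
\tfrac12(\Gamma,\Gamma)+\delta_\ext\Gamma=\A[S]\cdot\Gamma ,
\end{equation}
where $X\cdot\Gamma=X+O(\hbar)$ generates the one particle irreducible graphs with an insertion of the minimally subtracted normal product of $X$. We use the following standard facts.

\begin{itemize}
\item[(A)] $\A[S]$ is a local functional of ghost number one. It equals $\frac12(S,S)+\delta_\ext S$ plus loop terms of order $\hbar$ or higher, which are multilinear in the vertices. A vertex with at most one quantum leg enters no loop.
\item[(B)] The subtractions commute with derivatives with respect to parameters, with linear symmetries of the free action, and with shifts of a quantum field by a c-number function. For such transformations $\delta\Gamma=(\delta S)\cdot\Gamma$, with no anomalous term.
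\end{itemize}

For massless lines the auxiliary mass of \cite{LZ} is placed in the denominators of the propagators, so that it breaks no phase symmetry. Infrared divergences are avoided by switching the vertices off outside a bounded region, which does not affect the density of $\A$ inside it. In this local setting the anomalous identity and its consistency conditions are proved for general interactions in \cite{HF}.

We say that the master equation holds {\em through $\ell$ loops} if, for some $M$, the functional $\A[S]$ depends only on external fields up to terms $O(\hbar^{\ell+1})$. A remainder of this kind is a c-number ('t~Hooft) anomaly and does not spoil current conservation when the sources vanish.

Define the quantum BRST operator $\hat s=s+\hbar s_1+\dots$ by $\A[S+X]=\A[S]+\hat sX+O(X^2)$. The operator $(\Gamma,\,\cdot\,)+\delta_\ext$ annihilates the left hand side of (\ref{ZJ}), and a double insertion of the odd functional $\A$ vanishes. This gives the consistency condition and, on differentiating it with respect to $S$, a formula for $\hat s^2$:
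\begin{equation}\label{cons}
\hat s\,\A[S]=0,\qquad \hat s^2X=\pm\A''(\A[S],X).
\end{equation}
Here $\A''$ is the second derivative of $\A$ at $S$. By (A), a part of $\A[S]$ that depends only on external fields does not contribute to $\hat s^2$. So if the master equation holds through one loop,
\begin{equation}\label{ss1}
s\,s_1+s_1s=0 .
\end{equation}

\section{Linear Ward identities in the BV-BPHZ framework}

Our fields are left handed Weyl fermions $\psi_n$ with charges $q_{n\alpha}$, real scalars $\phi^i$, and abelian potentials $V^\alpha$ with $F^\alpha=dV^\alpha$. The index $\alpha=(I,a)$ runs over dynamical photons $V^I$ and external sources $V^a$. The fermionic action is
\begin{equation}
S_\psi=\int d^4x\,\sum_n i\bar\psi_n\bar\sigma^\mu(\partial_\mu-iq_{n\alpha}V^\alpha_\mu)\psi_n .
\end{equation}
After a local counterterm in $V$ is added, the gauge variation of the closed fermion loops is \cite{Bar}
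\begin{equation}\label{tri}
\hbar\int r_{\alpha\beta\gamma}\,\lambda^\alpha F^\beta\wedge F^\gamma,\qquad
r_{\alpha\beta\gamma}=\frac1{24\pi^2}\sum_nq_{n\alpha}q_{n\beta}q_{n\gamma},
\end{equation}
for a suitable orientation. We abbreviate such integrals as $\int r\lambda FF$. The tensor $r^\ext$ equals $r$ when all three indices are external and vanishes otherwise.

We need the Adler--Bardeen theorem in a form that allows nonrenormalizable vertices and scalar charges of order $\hbar$. Its content is the familiar one, and the proof adapts the local coupling method of \cite{Kr}. Write $\hbar=\varepsilon\eta$ with independent parameters $\varepsilon$ and $\eta$, and consider
\begin{equation}\label{lin}
\delta V^\alpha=d\lambda^\alpha,\qquad \delta\psi_n=iq_{n\alpha}\lambda^\alpha\psi_n,\qquad
\delta\phi^i=\varepsilon k^i_\alpha\lambda^\alpha ,
\end{equation}
with constant $k^i_\alpha$. Let ${\cal L}$ be a Lorentz invariant Lagrangian of the bosons with $\delta{\cal L}=0$. It is at least quadratic, and its quadratic part at $\varepsilon=0$ consists of the usual kinetic terms. Some of the $\phi^i$ may be external. The variation of the gauge fixing term is linear in the fields and is not renormalized, so we omit this term from $\Gamma$.

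\medskip\noindent{\bf Proposition.} {\em
(a) For the action $S_\psi+\int{\cal L}$, a local counterterm without antifields reduces the one loop part of $\delta\Gamma$ to (\ref{tri}).

\noindent(b) Let $W$ be a local functional, cubic in the bosons, such that $\delta W=-\varepsilon\int(r-r^\ext)\lambda FF$. Then counterterms divisible by $\varepsilon$, and invariant for constant $\lambda$, can be added to $S_\psi+\int{\cal L}+\eta W$ so that $\delta\Gamma=\hbar\int r^\ext\lambda FF$ to all orders. In the result one may put $\eta=1$ and $\varepsilon=\hbar$.}
\medskip

To prove this, replace ${\cal L}$ by $e^{-2\sigma(x)}{\cal L}$, with $\sigma$ an invariant external field. Write each quantum boson as $e^{\sigma}$ times a new integration variable. The free action in the new variables does not contain $\sigma$. We say that a functional has weight $w$ if a constant shift $\sigma\to\sigma+\sigma_0$, at fixed $V,\phi,\psi$, multiplies it by $e^{w\sigma_0}$.

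Every vertex of order $\eta^m$ with $2f$ spinor legs has weight
\begin{equation}\label{weight}
w=2(m+f-1).
\end{equation}
The same is then true of every connected graph. Indeed, let the graph have $v$ vertices, $I_B$ boson lines, $I_F$ fermion lines and $\ell$ loops. Each boson line adds $2$ to the weight, and
\[
\textstyle\sum f_{\rm vertex}=f+I_F,\qquad I_B+I_F-v=\ell-1,\qquad m=\ell+\sum m_{\rm vertex}.
\]
By (B) the subtractions respect this counting. So does the local breaking $\Delta$ in $\delta\Gamma=\Delta\cdot\Gamma$.

For constant $\lambda$, the transformation (\ref{lin}) is a linear symmetry of the free action combined with a c-number shift, and it leaves the action invariant. By (B), $\Delta$ then vanishes.

Suppose that the breaking has been treated below order $\eta^m$, and let $\Delta'$ be its part of order $\eta^m$ with $2f$ spinors. Replacing $\lambda$ by the ghost $c$, we have $\delta\Delta'=0$. Taking one of the two parameters in this condition constant shows that $\Delta'$ is invariant under rigid transformations.

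Assume first that $w\ne0$, and consider the local function $O=\delta\Delta'/\delta\sigma(x)$. It has the following properties:
\begin{itemize}
\item $\int O=w\Delta'$ and $\delta O=0$;
\item it is invariant under rigid transformations;
\item it is linear in the derivatives of $c$ and does not contain $c$ itself.
\end{itemize}
Use as coordinates the symmetrized derivatives $V_{(\mu_1\dots\mu_p)}$ of the potentials, together with $\phi$, $\psi$, $F$, $\sigma$ and their covariant derivatives. On rigidly invariant functions,
\begin{equation}
\delta=\sum_{p\ge1}\partial_{\mu_1}\cdots\partial_{\mu_p}c^\alpha\,
\frac{\partial}{\partial V^\alpha_{(\mu_1\dots\mu_p)}} .
\end{equation}
So $O$ is a closed one form on the linear space of the $V_{(\mu_1\dots\mu_p)}$. The radial homotopy gives $O=\delta B$, where $B$ is Lorentz invariant, rigidly invariant, and has the same $f$ and $w$. No division by $\varepsilon$ is involved. The counterterm $-\int B/w$ removes $\Delta'$.

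There is no breaking at $m=0$, so the only remaining case is $m=1$, $f=0$. Besides $\delta W$, it receives contributions from closed boson loops and closed fermion loops. The boson loops are those of a purely bosonic theory, in which (\ref{lin}) is a shift, and by (B) they give no breaking. The fermion loops, expressed in terms of $V$, contain neither $\sigma$ nor $\phi$ and give (\ref{tri}). This proves (a). In case (b) the sum with $\eta\,\delta W$ is $\hbar\int r^\ext\lambda FF$, which enters no loop, and the induction continues.

Every breaking that we removed came from a loop and so contained a factor $\varepsilon$. Finally, let a term of order $\varepsilon^j\eta^m$ have $E$ legs other than $\sigma$. The number $E+3j-m-2$ is nonnegative on the vertices and additive for connected graphs. It is lowered neither by $\delta$ nor by the construction of $B$. Hence only finitely many $m$ occur for given $E$ and $j$, and we may put $\eta=1$. Setting $\sigma=0$ completes the proof.

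The Ward identity becomes the master equation when we add the antifield terms that generate (\ref{lin}). No vertex contains an antighost, so these terms enter no loop, and (\ref{ZJ}) is the Ward identity with $\lambda$ replaced by $c$.

As a first application take QED with one axial source and an external scalar $\phi=\varepsilon\rho$, with $\delta\rho=\lambda$. Then $\eta W$ consists of a Chern--Simons term and of $-\hbar\int\rho\,F\wedge F/4\pi^2$, which is the counterterm of \cite{AbB}. By (b) it is, at all orders, the only term that needs an undifferentiated $\rho$.

\section{Axial anomaly in QED with axions}

From now on all scalars are dynamical and, classically, neutral. The classical action is
\begin{equation}\label{Scl}
S_{cl}=S_\psi+\int d^4x\Big[-\frac1{4e^2}F^I_{\mu\nu}F^{I\mu\nu}
+\frac12g_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j\Big]
+\int\theta_{IJ}(\phi)\,F^I\wedge F^J .
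\end{equation}
Here $g$ is a positive definite metric, and $g$ and $\theta$ are arbitrary power series with $\theta(0)=0$. The action $S_0$ is $S_{cl}$ plus the antifield terms for (\ref{lin}) with $k=0$.

We assume that every nonzero combination of photons couples to some fermion. In other words, the vectors $(q_{nI})_n$ are linearly independent. Under this assumption it is known that
\begin{equation}\label{H2}
sN=0,\quad {\rm gh}\,N=-2\qquad\Longrightarrow\qquad N=sZ ,
\end{equation}
for Poincar\'e invariant local functionals at vanishing sources. See Theorem 13.1 of \cite{BBH1} and, for power series Lagrangians, Theorem 11.1 and section 12.1 of \cite{BBH2}.

Introduce commuting variables $u^\alpha$ and the polynomials
\begin{equation}
P=(r-r^\ext)_{\alpha\beta\gamma}\,u^\alpha u^\beta u^\gamma,\qquad
\Theta=\theta_{IJ}(\phi)\,u^Iu^J .
\end{equation}
We call a family of vector fields $K_\alpha=K^i_\alpha(\phi)\partial_i$ {\em compensating} if
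\begin{equation}\label{comp}
K_\alpha\ \mbox{is a Killing vector of}\ g,\qquad
K_\alpha\theta_{IJ}\ \mbox{is constant},\qquad
u^\alpha K_\alpha\Theta+P=0 .
\end{equation}

\medskip\noindent{\bf Theorem.} {\em
(i) The master equation holds through one loop if and only if there is a compensating family.

\noindent(ii) It holds through two loops if and only if there is a compensating family with $[K_\alpha,K_\beta]=0$ for all $\alpha,\beta$.

\noindent(iii) In that case it holds to all orders, with $\A[S]=\hbar\int r^\ext cFF$.}
\medskip

We first construct the solutions, and then show that the conditions are necessary for arbitrary counterterms.

\medskip\noindent{\em Construction at one loop.}
By part (a) of the Proposition there is an $M^0$ without antifields such that, for $M_1=M^0+M'$,
\begin{equation}\label{one}
\A[S]=\hbar\Big(\int r\,cFF+sM'\Big)+O(\hbar^2).
\end{equation}
Given a compensating family, put $T_{\alpha\beta\gamma}=K_\alpha\theta_{\beta\gamma}+(r-r^\ext)_{\alpha\beta\gamma}$, where $\theta_{\beta\gamma}=0$ if either index is external. This tensor is constant and symmetric in $\beta\gamma$, and its totally symmetric part vanishes by (\ref{comp}). Therefore $T_{\beta\alpha\gamma}F^\beta\wedge F^\gamma=-\frac12T_{\alpha\beta\gamma}F^\beta\wedge F^\gamma$, and an integration by parts gives
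\begin{equation}
C=\frac23\int T_{\alpha\beta\gamma}V^\alpha\wedge V^\beta\wedge F^\gamma,\qquad
\delta C=-\int T\lambda FF .
\end{equation}
Take
\begin{equation}\label{M1}
M'=\int d^4x\,\big(\phi^*_iK^i_\alpha c^\alpha-V^\alpha_\mu\,g_{ij}K^i_\alpha\partial^\mu\phi^j\big)+C .
\end{equation}
Since the $K_\alpha$ are Killing vectors, the terms with $g$ cancel in $sM'$. What remains is $-\int(r-r^\ext)cFF$, so the master equation holds through one loop.

\medskip\noindent{\em Construction to all orders.}
Suppose that the $K_\alpha$ commute. Compose the linear map $\lambda\mapsto\lambda^\alpha K_\alpha$ with a projection along the kernel of $\lambda\mapsto\lambda^\alpha K_\alpha\theta$. The new family is still compensating and commuting. Every nonzero vector field in its span now gives $\theta$ a nonzero constant derivative, so it does not vanish at the origin. By Frobenius' theorem there are coordinates $\phi+O(\phi^2)$ in which $K_\alpha=k^i_\alpha\partial_i$ with constant $k$.

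This change of coordinates does not affect solvability. It is the time one flow of a formal vector field $Y=O(\phi^2)$. Let the action evolve by $\dot S=\hat s\int\phi^*_iY^i$, which at tree level is the change of coordinates. Then $\dot\A=\hat s^2\int\phi^*_iY^i$. By (\ref{cons}), an anomaly that depends only on external fields stays unchanged.

In the new coordinates let $\theta^{\rm lin}$ be the linear part of $\theta$. Both $g$ and $\theta-\theta^{\rm lin}$ are invariant under the shifts $k_\alpha$. Let ${\cal L}$ be the bosonic Lagrangian of (\ref{Scl}) with the replacements
\[
\partial_\mu\phi^i\to\partial_\mu\phi^i-\varepsilon k^i_\alpha V^\alpha_\mu,\qquad
\theta\to\theta-\theta^{\rm lin},
\]
and let
\begin{equation}
W=\int\theta^{\rm lin}_{IJ}F^I\wedge F^J+\varepsilon C .
\end{equation}
These satisfy the hypotheses of part (b) of the Proposition. At $\eta=1$, $\varepsilon=\hbar$ the action is $S_0+O(\hbar)$. This proves (iii) and the sufficiency in (ii).

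\medskip\noindent{\em Constant ghosts.}
Now let $M$ be any counterterm for which the master equation holds through one loop. Define $K_\alpha$ by writing the term of $M_1$ that contains only undifferentiated $\phi$, $\phi^*$ and one ghost as $\int\phi^*_iK^i_\alpha(\phi)c^\alpha$.

Let $\tau$ be the shift $c^\alpha\to c^\alpha+t^\alpha$ by anticommuting constants. We have $\tau S_0=S_0+t^\alpha Q_\alpha$, where $Q_\alpha$ generates the phase rotation $L_\alpha$ of the fermions and their antifields. The vertex $t^\alpha Q_\alpha$ has one quantum leg, so it is simply added to $\Gamma$. It changes the left hand side of (\ref{ZJ}) by $t^\alpha L_\alpha\Gamma$. Using (B) for the shift and for the rotation, we obtain the exact identity
\begin{equation}\label{key}
\tau\A[S]=\A[S_0+\tau M]+t^\alpha L_\alpha\,\tau M .
\end{equation}

In this identity we put $V^a=c^a=0$ but keep all the $t^\alpha$. Let $R=t^\alpha R_\alpha$ and $N$ be the parts of $\tau M_1$ that are linear and quadratic in $t$. A superscript $0$ on $R$ or $N$ will denote the part that is neutral under all the $L_\alpha$. At order $\hbar$ the left hand side of (\ref{key}) is field independent, and the neutral part of the equation gives
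\begin{equation}\label{closed}
sR^0_\alpha=0,\qquad sN^0=0 .
\end{equation}

\medskip\noindent{\em Necessity at one loop.}
Besides $\pm\phi^*_iK^i_\alpha$, the functional $R^0_\alpha$ may contain the terms
\[
c^*_I\,m^I_J(\phi)\,c^J\qquad\mbox{and}\qquad V^{*\mu}_I\,p^I_J(\phi)\,V^J_\mu .
\]
We examine four types of terms in $sR^0_\alpha=0$.

\begin{enumerate}
\item Terms $c^J\psi^*_n\psi_n$ without derivatives. They come only from $sc^*_I$, because $\psi^*_n\psi_n$ is invariant. Hence $q_{nI}m^I_J=0$ for all $n$, and $m=0$.
\item Terms $V^{*\mu}_I\partial_\mu c^J$ at constant $\phi$. They come only from $m$ and $p$, so $p=0$.
\item Terms that contain only $\phi$, with two derivatives. They are the variation of $\int g_{ij}\partial\phi^i\partial\phi^j$ along $K_\alpha$. Hence $K_\alpha$ is a Killing vector.
\item Terms without antifields or fermions, quadratic in $V$, with two derivatives and one Levi-Civita tensor. Since $p=0$, they are $\int(K_\alpha\theta_{IJ})F^I\wedge F^J$. Hence $K_\alpha\theta_{IJ}$ is constant.
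\end{enumerate}

For the last condition in (\ref{comp}), restore the sources and return to (\ref{one}). Put the fermions and antifields to zero and take $\phi$ constant. Select the terms linear in $c$ and quadratic in $V$, with two derivatives and one Levi-Civita tensor. The photon field equation cannot contribute, since it is now the Maxwell equation and already has two derivatives. We are left with
\begin{equation}
\int(r_{\alpha\beta\gamma}+K_\alpha\theta_{\beta\gamma})\,c^\alpha F^\beta\wedge F^\gamma
+\delta\int b_{\alpha\beta\gamma}V^\alpha\wedge V^\beta\wedge F^\gamma ,
\end{equation}
where $b$, antisymmetric in $\alpha\beta$, is a coefficient in $M'$. This expression must depend only on the sources. The functionals $\int c^\alpha F^\beta\wedge F^\gamma$ with $\beta\le\gamma$ are linearly independent, so we may replace $c^\alpha F^\beta\wedge F^\gamma$ by $u^\alpha u^\beta u^\gamma$. The term with $b$ then drops out, and $u^\alpha K_\alpha\Theta+P$ is independent of the $u^I$. It vanishes at $u^I=0$, so it vanishes identically. Thus $K_\alpha$ is compensating, which completes the proof of (i).

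\medskip\noindent{\em Necessity at two loops.}
Let $\A_2$ be the term of order $\hbar^2$ in $\A[S]$. Let $R'$ and $N'$ be the parts of $\tau M_2$ that are linear and quadratic in $t$. Since $\tau M-M=O(\hbar)$, property (A) gives
\[
\A[S_0+\tau M]=\A[S]+\hat s(\tau M-M)+\tfrac12(\tau M-M,\tau M-M)+O(\hbar^3).
\]
The part of (\ref{key}) of order $\hbar^2$ and quadratic in $t$ is therefore
\begin{equation}\label{two}
(\tau\A_2)_{tt}=\tfrac12(R,R)+s_1N+sN'+t^\alpha L_\alpha R' .
\end{equation}
No two loop graph appears on the right, and one loop graphs appear only in $s_1N$.

For a local functional $X$, let $\ev X$ be its density at constant $\phi$ and $\phi^*$, with all other fields and antifields equal to zero. This is well defined, because total derivatives vanish on such configurations. The $s$ variation of every field and antifield also vanishes there, so $\ev sX=0$. The map $\ev$ annihilates every term with a spinor, and in particular every charged term. It therefore annihilates the last two terms of (\ref{two}).

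It annihilates $s_1N$ as well. For the neutral part, (\ref{closed}) and (\ref{H2}) give $N^0=sZ$, and then $s_1N^0=-s\,s_1Z$ by (\ref{ss1}). For the charged part, recall that $s_1$ is the sum of $(M_1,\,\cdot\,)$ and a one loop term built with the vertices of $S_0$. The one loop term commutes with the $L_\alpha$, so its value is again charged. By Lorentz invariance every charged monomial has at least two spinors, and so does its antibracket with any Lorentz invariant functional.

There remains $(R,R)$. On our configurations the derivatives of $R_\alpha$ with respect to vector and spinor variables vanish by Lorentz invariance. The derivative with respect to $c^*$ vanishes because it has ghost number one. Only the pair $\phi,\phi^*$ contributes to the antibracket, and we obtain
\begin{equation}\label{main}
\ev\,(\tau\A_2)_{tt}=\pm\tfrac12\,t^\alpha t^\beta\,\phi^*_i\,[K_\alpha,K_\beta]^i .
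\end{equation}
If the master equation holds through two loops, the left hand side is zero and the $K_\alpha$ commute. This completes the proof of the Theorem.

\medskip
Equation (\ref{main}) says that $\A_2$ contains the term $\pm\frac12\int c^\alpha c^\beta\phi^*_i[K_\alpha,K_\beta]^i$. No $s$ exact functional contains such a term, because $\tau sX=(s+t^\alpha L_\alpha)\tau X$ is annihilated by $\ev$. So when the commutator is not zero, $\A_2$ is nontrivial and is not equivalent to any functional without antifields.

The Theorem also shows why the usual axion models have no such anomaly. The Killing vectors $K$ with constant $K\theta$ form a finite dimensional Lie algebra ${\mathfrak k}$, and $[{\mathfrak k},{\mathfrak k}]$ annihilates $\theta$. For a Cartan subalgebra ${\mathfrak c}$ one has ${\mathfrak k}={\mathfrak c}+[{\mathfrak k},{\mathfrak k}]$. Hence a compensating family, if there is one, can be chosen in ${\mathfrak c}$. The algebra ${\mathfrak c}$ is nilpotent, so it is either abelian or contains a three dimensional Heisenberg algebra. One loop therefore decides the question unless the isometries of $g$ contain a Heisenberg algebra. They never do if $g$ is flat or if there are at most two scalars.

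\section{A two loop anomaly}

Three scalars are enough. Take two photons and the polynomial couplings
\begin{gather}
\frac12\int d^4x\,\Big[(\partial\phi^1)^2+(\partial\phi^2)^2+j_\mu j^\mu\Big]
+\xi\int\big(\phi^1F^1\wedge F^1+\phi^2F^2\wedge F^2\big),\label{nil}\\
j_\mu=\partial_\mu\phi^3-\kappa\,\phi^1\partial_\mu\phi^2 ,\nonumber
\end{gather}
with nonzero constants $\kappa$ and $\xi$. This is an invariant metric on the Heisenberg group. It has the Killing vectors
\begin{equation}
X_1=\partial_1+\kappa\phi^2\partial_3,\qquad X_2=\partial_2,\qquad X_3=\partial_3,\qquad
[X_1,X_2]=-\kappa X_3 ,
\end{equation}
with $X_3$ central. Any Killing vector $K$ with constant $K\phi^1$ and $K\phi^2$ is a constant combination of these. To see this, subtract multiples of $X_1$ and $X_2$ to reach the form $h(\phi)\partial_3$. The Killing equation then reads $(d\phi^3-\kappa\phi^1d\phi^2)\,dh=0$, so $h$ is constant.

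\medskip\noindent{\em Global anomaly.}
Let each photon couple to its own massless Dirac fermion. The two axial currents have sources $B^1,B^2$, ghosts $c_5^1,c_5^2$ and variables $v^1,v^2$. Then
\begin{equation}
P=\frac{v^1(u^1)^2+v^2(u^2)^2}{4\pi^2},\qquad
\Theta=\xi\big[\phi^1(u^1)^2+\phi^2(u^2)^2\big].
\end{equation}
The general solution of (\ref{comp}) assigns multiples of $X_3$ to the photons, and
\begin{equation}
K_a=-\frac{X_a}{4\pi^2\xi}+z_aX_3\qquad(a=1,2)
\end{equation}
to the axial currents, with arbitrary constants $z_a$. So the one loop anomaly is removable. But
\begin{equation}
[K_1,K_2]=-\frac{\kappa}{(4\pi^2\xi)^2}\,X_3\ne0
\end{equation}
for every $z_a$, so the two loop anomaly is not removable. The term that (\ref{main}) detects is the first term of
\begin{equation}\label{brandt}
\pm\frac{\hbar^2\kappa}{(4\pi^2\xi)^2}\int d^4x\,
\Big[c_5^1c_5^2\,\phi_3^*+(c_5^1B^2_\mu-c_5^2B^1_\mu)\,j^\mu\Big].
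\end{equation}
This functional is $s$ closed, since $s\phi^*_3=-\partial_\mu j^\mu$. It has the form of Brandt's cocycle \cite{Br}, built on the Noether current of $X_3$.

If we keep only one source, for any fixed combination of the two currents, the commutation condition can be met trivially. By (iii) that combination then has a gauge invariant improvement which is conserved to all orders. The anomaly lies in the algebra: the two improved symmetries fail to commute at order $\hbar^2$.

\medskip\noindent{\em Gauge anomaly.}
Keep (\ref{nil}), use no sources, and take two Weyl fermions with charges $(1,0)$ and $(0,1)$. Now $P=[(u^1)^3+(u^2)^3]/24\pi^2$, and the general solution of (\ref{comp}) is
\begin{equation}
K_I=-\frac{X_I}{24\pi^2\xi}+z_IX_3,\qquad
[K_1,K_2]=-\frac{\kappa}{(24\pi^2\xi)^2}\,X_3\ne0 .
\end{equation}
The gauge anomaly is BRST trivial at one loop, but no counterterm restores the Zinn-Justin equation at two loops. For $\kappa=0$ the same theory is free of anomalies to all orders, by (iii).

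\section{Conclusion}

For the theories (\ref{Scl}), the BPHZ renormalized master equation is solvable to all orders if and only if it is solvable through two loops, and both conditions reduce to the geometry of the scalar metric. The examples of section (5) show that the second loop cannot be dispensed with. They also show that antifield dependent anomalies occur in four dimensional abelian gauge theories.

These results leave the nonrenormalization of the triangle graph intact. The two loop coefficient is a product of two triangle coefficients, divided by the axion couplings. What fails is the inference from triviality at one loop to triviality at all orders, because the counterterm that removes the first anomaly creates the second. It matters here that the axion couplings are part of the classical action, and all our statements concern formal perturbation theory in flat space.

We have excluded photons without charged matter, for which (\ref{H2}) fails, and gauge fields of higher form degree. In such theories the gauge algebra itself can be deformed, and we do not know whether an anomaly can then first appear beyond two loops.

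\end{document}
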